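\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\Ran}{Ran}

\title{Low temperature asymptotics for quasi-stationary distributions:\\ a short proof through the equilibrium potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Leli\`evre and Nier on the first Dirichlet eigenpair of the Witten Laplacian in a bounded domain, which justifies the hyperdynamics algorithm without any Morse assumption. The sums over small eigenforms in their formulas are shown to be \emph{exactly} a capacity and the Witten differential of an equilibrium potential. The asymptotics then reduce to one pointwise lower bound on the eigenfunction, which comes from the maximum principle, and they require none of the original spectral hypotheses. Two assertions of the original statement, on the endpoint of the spectral window and on the exponential rate, need a correction. We prove the corrected assertions and show by examples that the corrections are necessary.
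\end{abstract}

\section{Introduction}

This article is concerned with the theorem by which Leli\`evre and Nier \cite[Theorem~2.4]{LN} justified Voter's hyperdynamics algorithm~\cite{Vot}.\footnote{Statements of \cite{LN} are quoted and numbered from the arXiv version. We have not compared them with the journal version.} Section~\ref{se.hyper} recalls the question raised by the algorithm. Section~\ref{se.simple} gives the answer, and the idea of the new proof, without using differential forms.

\subsection{Hyperdynamics and the quasi-stationary distribution}\label{se.hyper}

Consider the overdamped Langevin dynamics $dX_t=-\nabla f(X_t)\,dt+\sqrt h\,dB_t$ in a smooth bounded domain $\Omega_+$, where $h>0$ is proportional to the temperature. Set
\begin{equation}\label{eq.notation}
L=-h^2\Delta+2h\nabla f\cdot\nabla,\qquad Z=\int_{\Omega_+}e^{-2f/h},\qquad
\rho=\frac{e^{-f/h}}{\sqrt Z},\qquad \cE(q)=h^2\int_{\Omega_+}|\nabla q|^2\rho^2 .
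\end{equation}
The generator of the process is $-L/(2h)$, and $\cE$ is the quadratic form of $L$ in $L^2(\rho^2dx)$. Let $(\lambda,v)$ be the first Dirichlet eigenpair:
\begin{equation}\label{eq.v}
Lv=\lambda v\ \text{ and }\ v>0\ \text{ in }\Omega_+,\qquad v=0\ \text{ on }\partial\Omega_+,\qquad \int_{\Omega_+}v^2\rho^2=1 .
\end{equation}
The quasi-stationary distribution is proportional to $v\rho^2dx$. When $X_0$ has this law, the exit time and the exit point are independent~\cite{LLLP}. The first is exponential with parameter $\lambda/(2h)$, and the second has the density
\begin{equation}\label{eq.pi}
\pi=\frac{\rho^2\,\partial_nv}{\int_{\partial\Omega_+}\rho^2\,\partial_nv\,d\sigma}\quad\text{on }\partial\Omega_+ .
\end{equation}
Hyperdynamics shortens the exit time by raising $f$ inside a subdomain $\Omega_-$. It is consistent if this operation leaves $Z\lambda$ and $\pi$ almost unchanged.

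\subsection{The result and its proof in scalar terms}\label{se.simple}

Let $S=\Omega_+\setminus\overline{\Omega_-}$ be the shell on which $f$ is not modified. The \emph{equilibrium potential} $w$ is defined by
\begin{equation}\label{eq.w}
w=1\ \text{ on }\overline{\Omega_-},\qquad Lw=0\ \text{ in }S,\qquad w=0\ \text{ on }\partial\Omega_+ .
\end{equation}
It is smooth on $\overline S$ and takes values in $[0,1]$. By the Dirichlet principle, its energy is the (normalized) \emph{capacity}
\begin{equation}\label{eq.cap}
\Lambda=\cE(w)=\min\big\{\cE(q):\ q\in W^{1,2}_0(\Omega_+),\ q=1\text{ on }\Omega_-\big\}.
\end{equation}
Both $w$ and $Z\Lambda$ depend only on $f|_S$. The aim is therefore to compare $(\lambda,v)$ with $(\Lambda,w)$.

Suppose we know that $v\ge1-\varepsilon$ on $\Omega_-$ and that $\int_{\Omega_-}\rho^2\ge1-\varepsilon$, with $\varepsilon$ exponentially small. Then $w$ is a test function for $\lambda$, and $\min(1,v/(1-\varepsilon))$ is a test function for $\Lambda$. This gives $\lambda=\Lambda(1+\cO(\varepsilon))$, and expanding a square gives $\cE(v-w)=\cO(\varepsilon\Lambda)$. The main point is thus the lower bound on $v$.

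The theorem of \cite{LN} looks different, since it is stated in terms of the small eigenforms of a Witten Laplacian on one-forms in $S$. The link is that $h\rho\,dw$ lies in the kernel of that operator. The two main formulas of \cite{LN} contain nothing but the expansion of this form in an orthonormal basis, and the corresponding Parseval identity.

\subsection{Earlier work and outline of the article}

The proof in \cite{LN}, which is the only one we know at this level of generality, follows the strategy of \cite{HKN,HN,LeP}. It builds quasimodes for all the small eigenvalues in degrees $0$ and $1$, estimates the matrix of the Witten differential block by block, and extracts its singular values by Gaussian elimination. It also needs a lower bound on the second Neumann eigenvalue, a decay assumption on the Neumann eigenfunctions, and weighted estimates of all orders. None of these steps occurs below, and no result of \cite{LN} is used in the proofs of the theorems.

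The comparison of small eigenvalues with capacities is the potential-theoretic approach of Bovier, Eckhoff, Gayrard and Klein \cite{BEGK,BGK}; see also \cite{Eck}, and \cite{AJV} for capacities of degenerate potentials. The near constancy of solutions inside a well is known as leveling \cite{DF,Day}. The closest work to ours in method is that of Nectoux~\cite{Nec}. He combines capacities with results of Day to compute $\lambda$ when $f$ has a single, non-degenerate, critical point and $\partial_nf>0$ on $\partial\Omega_+$. What we add is the exact identity of Proposition~\ref{pr.identity}, and a direct route from it to the whole theorem of \cite{LN}, for an arbitrary critical set.

The assumptions and the theorems are stated in Section~\ref{se.results}. Section~\ref{se.count} counts the small eigenvalues, and is not used for the other assertions. Section~\ref{se.pot} studies $w$ and $\Lambda$, and Section~\ref{se.level} proves the lower bound on $v$. The proofs are completed in Section~\ref{se.proof}. Section~\ref{se.examples} explains why two assertions of \cite{LN} have to be corrected. The textbook facts that we use are listed in Appendix~\ref{se.app}.

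\section{Assumptions and statements of the results}\label{se.results}

Let $\Omega_-$ and $\Omega_+$ be smooth, connected, relatively compact open subsets of a $d$-dimensional Riemannian manifold $M$, with $\overline{\Omega_-}\subset\Omega_+$, and let $f\in\mathcal C^\infty(M)$. We keep the notation \eqref{eq.notation}--\eqref{eq.cap}. Functions and forms are real, and $n$ is the outward normal of the domain under consideration. The parameter $h$ is always small enough. The constants $c,C>0$ do not depend on $h$ and may change from line to line.

\begin{hypothesis}\label{hyp.1}
The gradient $\nabla f$ does not vanish on $\overline S$, and $\partial_nf>0$ on $\partial\Omega_-$ for the outward normal of $\Omega_-$.
\end{hypothesis}

\begin{hypothesis}\label{hyp.2}
The largest critical value $\mathrm{cvmax}$ of $f$ in $\Omega_+$ satisfies $\mathrm{cvmax}<\min_{\partial\Omega_+}f$.
\end{hypothesis}

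The Witten Laplacian is $\Delta_{f,h}=(d_{f,h}+d_{f,h}^*)^2$, where $d_{f,h}=hd+df\wedge$ and $d_{f,h}^*=hd^*+\bi_{\nabla f}$. For a function $q$,
\begin{equation}\label{eq.conj}
d_{f,h}(\rho q)=h\rho\,dq,\qquad \Delta_{f,h}(\rho q)=\rho\,Lq .
\end{equation}
On a domain $\Omega$, consider the quadratic form
\[
Q(\omega)=\|d_{f,h}\omega\|_{L^2}^2+\|d_{f,h}^*\omega\|_{L^2}^2 .
\]
On the $W^{1,2}$ forms of degree $p$ whose tangential part $\bt\omega$ vanishes on $\partial\Omega$, it defines the Dirichlet realization $\Delta_{f,h}^{D,(p)}(\Omega)$. The domain of this operator consists of the $W^{2,2}$ forms with $\bt\omega=0$ and $\bt d_{f,h}^*\omega=0$. On the $W^{1,2}$ forms whose normal part $\bn\omega$ vanishes, $Q$ defines the Neumann realization $\Delta_{f,h}^{N,(p)}(\Omega)$. Both have discrete spectrum, and eigenvalues are counted with multiplicity. By \eqref{eq.conj}, the first eigenvalue of $\Delta_{f,h}^{D,(0)}(\Omega_+)$ is $\lambda$, and its non-negative normalized eigenfunction is
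\[
u=\rho v .
\]

Let $\nu(h)\in(0,h]$ satisfy $h\log\nu(h)\to0$ as $h\to0$, and let $c_0>0$. The next two hypotheses serve only to count eigenvalues.

\begin{hypothesis}\label{hyp.3}
For $p=0,1$, the number $m_p^N(\Omega_-)$ of eigenvalues of $\Delta_{f,h}^{N,(p)}(\Omega_-)$ in $[0,\nu(h)]$ is independent of $h$, and these eigenvalues lie in $[0,e^{-c_0/h}]$.
\end{hypothesis}

\begin{hypothesis}\label{hyp.4}
The number $m_1^D(S)$ of eigenvalues of $\Delta_{f,h}^{D,(1)}(S)$ in $[0,\nu(h)]$ is independent of $h$, and these eigenvalues lie in $[0,e^{-c_0/h}]$.
\end{hypothesis}

These are the four hypotheses of \cite{LN} with two conditions removed: the inequality $\min_{\partial\Omega_+}f\ge\min_{\partial\Omega_-}f$, and the decay near $\partial\Omega_-$ of the Neumann eigenfunctions with a small non-zero eigenvalue. Finally, define
\[
\kappa_f=\min_{\partial\Omega_+}f-\min_{\overline{\Omega_+}}f,\qquad
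\kappa_*=\inf_\gamma\,\max_\gamma f-\min_{\overline{\Omega_+}}f\ \ge\ \kappa_f ,
\]
where $\gamma$ ranges over the paths in $\overline{\Omega_+}$ from $\overline{\Omega_-}$ to $\partial\Omega_+$.

\begin{theorem}\label{th.main}
Assume Hypotheses~\ref{hyp.1} and~\ref{hyp.2}. There is $c>0$ such that the following holds as $h\to0$.
\begin{enumerate}
\item[\rm(i)] Assume also Hypotheses~\ref{hyp.3} and~\ref{hyp.4}, and set
\[
m_0=m_0^N(\Omega_-),\qquad m_1=m_1^N(\Omega_-)+m_1^D(S).
\]
For $p=0,1$, the operator $\Delta_{f,h}^{D,(p)}(\Omega_+)$ has exactly $m_p$ eigenvalues in $[0,\nu(h)-e^{-c/h}]$, and they lie in $[0,e^{-c/h}]$.

\item[\rm(ii)] One has $\lim_{h\to0}h\log\lambda=-2\kappa_*$. Moreover, $\kappa_*=\kappa_f$ if and only if $\partial_nf>0$ at some global minimum point of $f|_{\partial\Omega_+}$.

\item[\rm(iii)] Let $(u_k^{(1)})_k$ be any orthonormal basis of $F=\Ran 1_{[0,\nu(h)]}\big(\Delta_{f,h}^{D,(1)}(S)\big)$, and set
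\[
b_k=\frac{h\int_{\partial\Omega_+}e^{-f/h}\,\bi_nu_k^{(1)}\,d\sigma}{\big(\int_{\Omega_+}e^{-2f/h}\big)^{1/2}} .
\]
Then, for every $\ell\in\N$,
\begin{align}
\lambda&=\Big(\sum_kb_k^2\Big)\big(1+\cO(e^{-c/h})\big),\label{eq.main1}\\
\|u-\rho\|_{W^{\ell,2}(\Omega_+)}&=\cO(e^{-c/h}),\label{eq.main2}\\
\Big\|d_{f,h}u+\sum_kb_ku_k^{(1)}\Big\|_{W^{\ell,2}(S)}&=\cO\big(e^{-(\kappa_*+c)/h}\big).\label{eq.main3}
\end{align}
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with Theorem~2.4 of \cite{LN}]\label{re.compare}
Part (iii) contains the three estimates of that theorem. They are stated there under all four hypotheses, with $\ell=2$ in \eqref{eq.main2}, and with $\kappa_f$ and a neighborhood of $\partial\Omega_+$ in place of $\kappa_*$ and $S$ in \eqref{eq.main3}.

Parts (i) and (ii) each differ from \cite{LN} in one point. There, the count is asserted on all of $[0,\nu(h)]$, and the limit in (ii) is asserted to be $-2\kappa_f$ in all cases. Both assertions can fail under the hypotheses of \cite{LN}, as Section~\ref{se.examples} shows. The first correction is harmless. Replacing $\nu$ by $\theta\nu$, for any fixed $\theta\in(0,1)$, changes neither the numbers $m_p$ nor the space $F$, and the original count then holds literally. For the second, (ii) determines exactly when the original limit is true. It is true, for instance, whenever $\partial_nf>0$ on $\partial\Omega_+$.
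\end{remark}

The same method gives the second theorem of \cite{LN}, without spectral hypotheses and without assuming that $f|_{\partial\Omega_+}$ is a Morse function.

\begin{theorem}\label{th.main2}
Assume Hypotheses~\ref{hyp.1} and~\ref{hyp.2}, and $\partial_nf>0$ on $\partial\Omega_+$. With $J=\int_{\partial\Omega_+}2\partial_nf\,e^{-2f/h}\,d\sigma$, one has
\[
\lambda=\frac{hJ}{Z}\big(1+\cO(h)\big),\qquad
\pi=\frac{2\partial_nf\,e^{-2f/h}}{J}+\cO(h)\quad\text{in }L^1(\partial\Omega_+).
\]
\end{theorem}

The factor $h$ in the first formula is missing from \cite[Theorem~2.8]{LN}, but it agrees with the formula in terms of Hessians in \cite[Section~7.1.2]{LN}.

We end this section with two immediate consequences of the hypotheses. First, by Hypothesis~\ref{hyp.1}, every function $y\in W_0^{1,2}(S)$ satisfies
\begin{equation}\label{eq.shell}
Q(y)=\int_S h^2|\nabla y|^2+\big(|\nabla f|^2-h\Delta f\big)y^2\ \ge\ c\,\|y\|^2_{L^2(S)} .
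\end{equation}
Second, the minimum of $f$ over $\overline{\Omega_-}$ is attained in $\Omega_-$, so it is a critical value. By Hypothesis~\ref{hyp.2}, the minimum points of $f$ over $\overline{\Omega_+}$ are then interior, hence critical, hence in $\Omega_-$. Adding a constant to $f$ affects neither theorem, so \emph{we assume from now on that $\min_{\overline{\Omega_+}}f=0$}. Then $f>0$ on $\overline S$. Integrating over a ball of radius $h$ around a minimum point, we get
\begin{equation}\label{eq.mass}
c\,h^d\le Z\le C,\qquad\text{and hence}\qquad \int_{\Omega_-}\rho^2=1-\cO(e^{-c/h}).
\end{equation}

\section{Exponential decay and the number of small eigenvalues}\label{se.count}

Fix $p\in\{0,1\}$. As in \cite[Section~3]{LN}, we compare the two operators
\[
A=\Delta_{f,h}^{D,(p)}(\Omega_+),\qquad A'=\Delta_{f,h}^{N,(p)}(\Omega_-)\oplus\Delta_{f,h}^{D,(p)}(S)
\]
by an Agmon-type argument in the manner of \cite{HS}. Decay is needed only near $\partial\Omega_-$, so one estimate serves for both. In this section $\|\cdot\|$ is the $L^2$ norm. For $A'$, the form $Q$ is the sum of the contributions of $\Omega_-$ and $S$. The form domains of $A$ and $A'$ are stable under multiplication by smooth functions, and they contain the same forms vanishing near $\partial\Omega_-$.

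\subsection{Decay near $\partial\Omega_-$}

The following integration by parts comes from \cite{HN,LeP}.

\begin{lemma}\label{le.coercive}
If $\omega$ is in the form domain of $A$ or of $A'$ and vanishes near $\partial\Omega_+$, then
\[
Q(\omega)\ge\big\||\nabla f|\,\omega\big\|^2-Ch\|\omega\|^2 .
\]
\end{lemma}

\begin{proof}
Work on one of the domains $\Omega=\Omega_+$, $\Omega_-$ or $S$, and put $X=\nabla f$. Expanding the squares, using \eqref{eq.wedge} and dropping the terms in $h^2$, we get
\[
Q(\omega)\ge\big\||X|\,\omega\big\|^2+2hI,\qquad I=\langle\bi_Xd\omega,\omega\rangle+\langle\bi_X\omega,d^*\omega\rangle .
\]
By Cartan's formula, $\bi_Xd+d\,\bi_X$ is the Lie derivative along $X$, which differs from the covariant derivative $\nabla_X$ by an operator of order zero. Green's formula \eqref{eq.green} and the divergence theorem therefore give
\[
I=\int_{\partial\Omega}\Big(\tfrac12\,\partial_nf\,|\omega|^2-\langle\bi_X\omega,\bi_n\omega\rangle\Big)d\sigma+\cO(\|\omega\|^2).
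\]
Only $\partial\Omega_-$ can contribute to this integral. For $\Omega=\Omega_-$ we have $\bi_n\omega=0$ there, and the integrand is $\frac12\partial_nf|\omega|^2\ge0$. For $\Omega=S$ we have $\bt\omega=0$, so $\langle\bi_X\omega,\bi_n\omega\rangle=\partial_nf|\omega|^2$. The integrand is then $-\frac12\partial_nf|\omega|^2$, which is non-negative because $n$ now points into $\Omega_-$. In all cases $I\ge-C\|\omega\|^2$.
\end{proof}

\begin{lemma}\label{le.decay}
There is a neighborhood $V$ of $\partial\Omega_-$ such that every normalized eigenform $\omega$ of $A$ or of $A'$ with eigenvalue $E\le h$ satisfies $\|\omega\|_{L^2(V)}\le Ce^{-c/h}$.
\end{lemma}

\begin{proof}
Choose $a>0$ and an open neighborhood $U$ of $\partial\Omega_-$ in $\Omega_+$ on which $|\nabla f|^2\ge6a^2$. Choose $\phi\in\mathcal C_0^\infty(U)$ with $|\nabla\phi|\le a$, equal to a constant $\delta>0$ on a smaller neighborhood $V$. The function $\chi=e^{\phi/h}-1$ is supported in $U$, and $h|\nabla\chi|\le a(\chi+1)$. Lemma~\ref{le.coercive} and the localization formula \eqref{eq.ims} give
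\[
5a^2\|\chi\omega\|^2\le Q(\chi\omega)=E\|\chi\omega\|^2+h^2\big\||\nabla\chi|\,\omega\big\|^2
\le a^2\|\chi\omega\|^2+a^2\big(\|\chi\omega\|+1\big)^2 .
\]
Hence $\|\chi\omega\|\le1$, while $\chi=e^{\delta/h}-1$ on $V$.
\end{proof}

\subsection{Comparison of the eigenvalues}

\begin{proposition}\label{pr.compare}
Let $E_j$ and $E_j'$ be the $j$-th eigenvalues of $A$ and $A'$, with $j$ fixed. If $\min(E_j,E_j')\le h$, then $|E_j-E_j'|=\cO(e^{-c/h})$.
\end{proposition}

\begin{proof}
The argument is symmetric, so assume $E_j\le E_j'$. Let $\zeta$ be a smooth function which vanishes near $\partial\Omega_-$ and equals $1$ outside $V$. Let $\omega$ be a unit vector in the span of the first $j$ eigenforms of $A$. Then $\|A\omega\|\le h$, and $\|\omega\|_{L^2(V)}=\cO(e^{-c/h})$ by Lemma~\ref{le.decay}. Thus $\|\zeta\omega\|=1+\cO(e^{-c/h})$ and, by \eqref{eq.ims},
\[
Q(\zeta\omega)=\langle A\omega,\zeta^2\omega\rangle+h^2\big\||\nabla\zeta|\,\omega\big\|^2\le E_j+\cO(e^{-c/h}).
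\]
The forms $\zeta\omega$ span a $j$-dimensional subspace of the form domain of $A'$. The min-max principle gives $E_j'\le E_j+\cO(e^{-c/h})$.
\end{proof}

\section{The equilibrium potential}\label{se.pot}

\subsection{An exact identity}

Let $\eta$ be the one-form $d_{f,h}(\rho w)=h\rho\,dw$ on $S$, so that $\|\eta\|^2_{L^2(S)}=\Lambda$. It is smooth on $\overline S$. Since $w$ is locally constant on $\partial S$ and $Lw=0$, it satisfies
\begin{equation}\label{eq.eta}
\bt\eta=0\ \text{ on }\partial S,\qquad d_{f,h}\eta=0,\qquad d_{f,h}^*\eta=\rho\,Lw=0 .
\end{equation}

\begin{proposition}\label{pr.identity}
With the notation of Theorem~\ref{th.main}{\rm(iii)},
\[
\eta=-\sum_kb_ku_k^{(1)}\qquad\text{and}\qquad\Lambda=\sum_kb_k^2 .
\]
\end{proposition}

\begin{proof}
By \eqref{eq.eta}, $\eta$ is in the kernel of $\Delta_{f,h}^{D,(1)}(S)$, and hence in $F$. It remains to compute its coordinates.

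Let $\psi\in F$ be an eigenform, with eigenvalue $E\le h$. The function $y=d_{f,h}^*\psi$ belongs to $W^{1,2}_0(S)$ by the boundary condition on $\psi$, and it solves $\Delta_{f,h}y=Ey$ in the sense of distributions. So $Q(y)=E\|y\|^2_{L^2(S)}$, and \eqref{eq.shell} forces $y=0$. Thus $d_{f,h}^*$ vanishes on $F$.

Now $\eta=d_{f,h}\big(\rho(w-1)\big)$, and $\rho(w-1)$ equals $0$ on $\partial\Omega_-$ and $-\rho$ on $\partial\Omega_+$. Green's formula gives
\[
\langle\eta,u_k^{(1)}\rangle_{L^2(S)}=h\int_{\partial S}\rho\,(w-1)\,\bi_nu_k^{(1)}\,d\sigma=-b_k .\qedhere
\]
\end{proof}

\begin{remark}
The vanishing of $d_{f,h}^*$ on $F$ and this use of Green's formula appear in \cite[Propositions~3.9 and~4.6]{LN}, with a cut-off function in place of $w$. The choice of $w$ is what puts $\eta$ inside $F$ and removes every remainder.
\end{remark}

\subsection{The size of the capacity}

\begin{lemma}\label{le.cap}
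One has $\lim_{h\to0}h\log\Lambda=-2\kappa_*$.
\end{lemma}

\begin{proof}
Let $t<\kappa_*$, and take sublevel sets in $\overline{\Omega_+}$. Let $G$ be the union of the path components of $\{f<\kappa_*\}$ which meet $\overline{\Omega_-}$. It is open and closed in $\{f<\kappa_*\}$, and it misses $\partial\Omega_+$ by the definition of $\kappa_*$. So
\[
\overline{\Omega_-}\cup\big(\{f\le t\}\cap G\big)\qquad\text{and}\qquad\partial\Omega_+\cup\big(\{f\le t\}\setminus G\big)
\]
are disjoint compact sets. Take a smooth function $q$ equal to $1$ near the first and to $0$ near the second. Then $\nabla q=0$ on $\{f\le t\}$, and $\Lambda\le\cE(q)\le CZ^{-1}e^{-2t/h}$.

Let $t>\kappa_*$, and take a path from $\overline{\Omega_-}$ to $\partial\Omega_+$ on which $f<t$. Cover it by a finite chain of small balls $B_i$ of $M$ on which $f<t$. Consecutive balls overlap, the first meets $\Omega_-$, and the last meets $M\setminus\overline{\Omega_+}$. The function $w$, extended by $0$, equals $1$ on a fixed open subset of the first ball and $0$ on a fixed open subset of the last. The Poincar\'e--Wirtinger inequality in the successive balls gives $1\le C\sum_i\|\nabla w\|_{L^2(B_i)}$. Hence $\Lambda\ge c\,h^2Z^{-1}e^{-2t/h}$.

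The lemma follows, since $h\log Z\to0$ by \eqref{eq.mass}.
\end{proof}

Using $w$ as a test function for $\lambda$, we deduce from \eqref{eq.mass} that
\begin{equation}\label{eq.upper}
\lambda\le\frac{\Lambda}{\int_{\Omega_-}\rho^2}=\Lambda\big(1+\cO(e^{-c/h})\big)=e^{-2(\kappa_*+o(1))/h}.
\end{equation}
As $\kappa_*\ge\kappa_f>\mathrm{cvmax}\ge0$, the eigenvalue $\lambda$ is exponentially small.

\section{Analysis of the first eigenfunction}\label{se.level}

\subsection{Bounds on derivatives}

\begin{lemma}\label{le.reg}
For every $\ell\in\N$,
\[
\|u\|_{W^{\ell,2}(\Omega_+)}+\lambda^{-1/2}\|d_{f,h}u\|_{W^{\ell,2}(\Omega_+)}+\Lambda^{-1/2}\|\eta\|_{W^{\ell,2}(S)}\le C_\ell\,h^{-\ell}.
\]
\end{lemma}

\begin{proof}
For $\ell=0$, each of the three terms equals $1$. By \eqref{eq.gaffney}, a smooth form $\omega$ with $\bt\omega=0$ satisfies
\[
\|\omega\|_{W^{\ell+1,2}}\le C_\ell\,h^{-1}\big(\|d_{f,h}\omega\|_{W^{\ell,2}}+\|d_{f,h}^*\omega\|_{W^{\ell,2}}+\|\omega\|_{W^{\ell,2}}\big).
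\]
Apply this to $u$, to $\xi=\lambda^{-1/2}d_{f,h}u$ and to $\eta$, whose tangential parts all vanish. We have $d_{f,h}u=\sqrt\lambda\,\xi$, $d_{f,h}^*\xi=\sqrt\lambda\,u$ and $d_{f,h}\xi=0$, with $\lambda\le1$. Together with \eqref{eq.eta}, this gives the result by induction on $\ell$.
\end{proof}

\subsection{A lower bound in $\Omega_-$}

\begin{proposition}\label{pr.level}
One has $v\ge1-\cO(e^{-c/h})$ uniformly on $\overline{\Omega_-}$.
\end{proposition}

\begin{proof}
Fix $t$ with $\mathrm{cvmax}<t<\kappa_f$. By Hypothesis~\ref{hyp.1}, the flow $(\Phi_T)_{T\ge0}$ of $-\nabla f$ maps $\overline{\Omega_-}$ into itself. Along this flow, $f$ decreases at a rate bounded from below as long as $f\ge t$. We can therefore fix $T$ such that
\[
K:=\Phi_T(\overline{\Omega_-})\subset\{f\le t\}.
\]
The set $K$ is diffeomorphic to $\overline{\Omega_-}$, so any two of its points are joined in $K$ by a path of bounded length. The critical points are fixed by the flow, so they are interior to $K$. Hence $|\nabla f|\ge a$ on $\overline{\Omega_+}\setminus K$, for some $a>0$.

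\smallskip
\noindent\emph{Step 1: $v$ is almost constant on $K$.} Lemma~\ref{le.reg} and the Sobolev inequality give $|d_{f,h}u|\le Ch^{-d}\sqrt\lambda$. By \eqref{eq.conj}, \eqref{eq.mass} and \eqref{eq.upper}, and since $t<\kappa_*$,
\[
|\nabla v|=\frac{|d_{f,h}u|}{h\rho}\le Ch^{-d-1}\sqrt\lambda\,e^{t/h}=\cO(e^{-c/h})\quad\text{on }K .
\]
Thus $\max_Kv-\min_Kv=\cO(e^{-c/h})$.

\smallskip
\noindent\emph{Step 2: a lower bound on $K$.} Let $\bar v=\max_{\overline{\Omega_+}}v$. The normalization in \eqref{eq.v} gives $\bar v\ge1$. Outside $K$ we have $Lf=2h|\nabla f|^2-h^2\Delta f\ge a^2h$. So the function
\[
q=v-\frac{\lambda\bar v}{a^2h}\,f\ \le\ v
\]
satisfies $Lq\le0$ in $\Omega_+\setminus K$ and $q\le0$ on $\partial\Omega_+$. By the maximum principle,
\[
\max_Kv\ \ge\ \max_{\overline{\Omega_+}}q\ \ge\ \bar v\,(1-C\lambda/h)\ \ge\ 1-C\lambda/h .
\]
With Step 1, this gives $v\ge1-Ce^{-c/h}$ on $K$.

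\smallskip
\noindent\emph{Step 3: from $K$ to $\overline{\Omega_-}$.} Let $r$ be the distance to $\Omega_-$. On a thin collar $\{0<r\le r_0\}\subset\Omega_+$, it is smooth and $\nabla f\cdot\nabla r>0$. Let $\vartheta$ be a smooth non-decreasing function of $r$, equal to $-1-\max_{\overline{\Omega_+}}f$ for $r\le r_0/2$ and to $0$ for $r\ge r_0$. Then $\varphi=f+\vartheta$ satisfies
\[
\varphi\le-1\ \text{ on }\overline{\Omega_-},\qquad\varphi\ge0\ \text{ on }\partial\Omega_+,\qquad\nabla f\cdot\nabla\varphi\ge|\nabla f|^2 .
\]
Fix $\delta>0$ with $\delta|\nabla\varphi|^2\le a^2$ on $\overline{\Omega_+}$. For small $h$,
\[
Le^{\delta\varphi/h}=\delta\big(2\nabla f\cdot\nabla\varphi-\delta|\nabla\varphi|^2-h\Delta\varphi\big)e^{\delta\varphi/h}\ge0\quad\text{in }\Omega_+\setminus K .
\]
Since $Lv\ge0$, the function $v+e^{\delta\varphi/h}$ is a supersolution in $\Omega_+\setminus K$. It is at least $1-Ce^{-c/h}$ on $K\cup\partial\Omega_+$, and hence on all of $\overline{\Omega_+}$. On $\overline{\Omega_-}$ this yields $v\ge1-Ce^{-c/h}-e^{-\delta/h}$.
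\end{proof}

\section{Proof of Theorem~\ref{th.main} and two consequences}\label{se.proof}

\subsection{Proof of Theorem~\ref{th.main}}\label{se.proofmain}

\noindent\emph{Part} (i). By Hypotheses~\ref{hyp.3} and~\ref{hyp.4}, and by \eqref{eq.shell} when $p=0$, we have $E_j'\le e^{-c_0/h}$ for $j\le m_p$ and $E'_{m_p+1}>\nu(h)$. Since $\nu(h)\le h$, Proposition~\ref{pr.compare} gives $c>0$ such that $E_j\le e^{-c/h}$ for $j\le m_p$ and $E_{m_p+1}>\nu(h)-e^{-c/h}$. Finally, $e^{-c/h}<\nu(h)-e^{-c/h}$ because $h\log\nu(h)\to0$.

\medskip
\noindent\emph{Part} (iii). By Proposition~\ref{pr.level} and \eqref{eq.mass}, there is $\varepsilon=Ce^{-c/h}$ such that $v\ge1-\varepsilon$ on $\overline{\Omega_-}$ and $\int_{\Omega_-}\rho^2\ge1-\varepsilon$. The function $\min\big(1,v/(1-\varepsilon)\big)$ is admissible in \eqref{eq.cap}, so $\Lambda\le\lambda/(1-\varepsilon)^2$. With \eqref{eq.upper}, this gives
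\begin{equation}\label{eq.lambdacap}
\lambda=\Lambda\big(1+\cO(\varepsilon)\big).
\end{equation}
Next, since $v\ge0$, $0\le w\le1$ and $w=1$ on $\Omega_-$,
\begin{equation}\label{eq.overlap}
(1-\varepsilon)^2\le\int_{\Omega_+}vw\rho^2\le\int_{\Omega_+}v\rho^2\le1 .
\end{equation}
The eigenvalue equation gives $\cE(v,w)=\lambda\int_{\Omega_+} vw\rho^2$. Expanding the squares, we obtain
\begin{align*}
\|u-\rho\|^2_{L^2(\Omega_+)}&=2-2\int_{\Omega_+}v\rho^2=\cO(\varepsilon),\\
\|d_{f,h}u-\eta\|^2_{L^2(S)}&\le\cE(v-w)=\lambda+\Lambda-2\lambda\int_{\Omega_+}vw\rho^2=\cO(\varepsilon\Lambda).
\end{align*}
By Lemma~\ref{le.reg} and the obvious bound $\|\rho\|_{W^{2\ell,2}}=\cO(h^{-2\ell})$, the $W^{2\ell,2}$ norms of these two differences are $\cO(h^{-2\ell})$ and $\cO(h^{-2\ell}\sqrt\Lambda)$. The interpolation inequality in \eqref{eq.sobolev} then gives
\[
\|u-\rho\|_{W^{\ell,2}(\Omega_+)}=\cO\big(h^{-\ell}\varepsilon^{1/4}\big),\qquad
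\|d_{f,h}u-\eta\|_{W^{\ell,2}(S)}=\cO\big(h^{-\ell}\varepsilon^{1/4}\sqrt\Lambda\big).
\]
In view of Proposition~\ref{pr.identity} and Lemma~\ref{le.cap}, these estimates and \eqref{eq.lambdacap} prove \eqref{eq.main1}--\eqref{eq.main3}, with $c$ independent of $\ell$.

\medskip
\noindent\emph{Part} (ii). The limit follows from \eqref{eq.lambdacap} and Lemma~\ref{le.cap}. At a minimum point $z$ of $f|_{\partial\Omega_+}$, the vector $\nabla f(z)$ is normal and non-zero, so $\partial_nf(z)\ne0$.

Suppose that $\partial_nf(z)>0$ at one such point. The trajectory of $-\nabla f$ from $z$ enters $\Omega_+$ and stays in $\{f<\kappa_f\}$, so it never returns to $\partial\Omega_+$. As $|\nabla f|\ge c$ on $\overline S$, it reaches $\overline{\Omega_-}$ in finite time. This path shows that $\kappa_*=\kappa_f$.

Suppose instead that $\partial_nf<0$ at all such points. Then $f>\kappa_f$ at all points of the open set $\Omega_+$ that are close enough to $\partial\Omega_+$. In particular, the minimum of $f$ on a nearby hypersurface parallel to $\partial\Omega_+$ exceeds $\kappa_f$. Every path from $\overline{\Omega_-}$ to $\partial\Omega_+$ crosses this hypersurface, so $\kappa_*>\kappa_f$.\qed

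\subsection{Consistency of hyperdynamics}

The following statement contains \cite[Corollary~6.10]{LN}.

\begin{corollary}\label{co.hyper}
Under Hypotheses~\ref{hyp.1} and~\ref{hyp.2},
\[
\pi=\frac{\rho^2\,\partial_nw}{\int_{\partial\Omega_+}\rho^2\,\partial_nw\,d\sigma}+\cO(e^{-c/h})\quad\text{in }L^1(\partial\Omega_+).
\]
If two potentials $f_1$ and $f_2$ satisfy these hypotheses and coincide on $S$, then the associated quantities satisfy $Z_2\lambda_2=Z_1\lambda_1\big(1+\cO(e^{-c/h})\big)$ and $\|\pi_1-\pi_2\|_{L^1(\partial\Omega_+)}=\cO(e^{-c/h})$.
\end{corollary}

\begin{proof}
Consider the non-negative fluxes $j_v=-h^2\rho^2\partial_nv$ and $j_w=-h^2\rho^2\partial_nw$ on $\partial\Omega_+$. Integrate $\rho^2Lv$ over $\Omega_+$ and $(w-1)\rho^2Lw$ over $S$. With \eqref{eq.lambdacap} and \eqref{eq.overlap}, this gives
\begin{equation}\label{eq.flux}
\int_{\partial\Omega_+}j_v\,d\sigma=\lambda\int_{\Omega_+}v\rho^2=\Lambda\big(1+\cO(\varepsilon)\big),\qquad\int_{\partial\Omega_+}j_w\,d\sigma=\Lambda .
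\end{equation}
By the maximum principle, $v\ge(1-\varepsilon)w$ in $S$, so $j_v-(1-\varepsilon)j_w\ge0$. The $L^1$ norm of this function is therefore its integral, which is $\cO(\varepsilon\Lambda)$. This proves the first assertion. The second follows from it and from \eqref{eq.lambdacap}, because $w$ and $Z\Lambda$ depend only on $f|_S$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.main2}}

We enclose $w$ between two versions of the classical boundary layer profile \cite{MS,Kam}. Let $s$ be the distance to $\partial\Omega_+$. On a thin collar $\{s\le s_0\}$, the function $\alpha=-\nabla f\cdot\nabla s$ is smooth and at least some $\alpha_0>0$, and it equals $\partial_nf$ on $\partial\Omega_+$. For $R\ge1$, set
\[
\psi_\pm=2\alpha s\pm(Rs^2+R^2hs),\qquad\tau=2Rs+R^2h ,
\]
so that $\nabla\psi_\pm=(2\alpha\pm\tau)\nabla s+2s\nabla\alpha$. Wherever $\tau\le\alpha_0$, we have $\psi_\pm\ge\alpha_0s$ and
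\[
e^{\psi_\pm/h}L\big(1-e^{-\psi_\pm/h}\big)=|\nabla\psi_\pm|^2+2\nabla f\cdot\nabla\psi_\pm-h\Delta\psi_\pm=\pm\tau(2\alpha\pm\tau)+\cO(s+Rh),
\]
with a constant independent of $R$. Since $\tau(2\alpha\pm\tau)\ge\alpha_0R(s+Rh)$, we can fix $R$ so that this expression has the sign $\pm$. Then decrease $s_0$ so that $\tau\le\alpha_0$ on the whole collar for small $h$.

The conclusion of the theorem does not involve $\Omega_-$, so we may take $\Omega_-=\{x\in\Omega_+:s(x)>s_0\}$. This set is connected and satisfies Hypothesis~\ref{hyp.1}. The maximum principle in $S=\{0<s<s_0\}$ gives
\[
1-e^{-\psi_-/h}\le w\le\frac{1-e^{-\psi_+/h}}{1-e^{-\alpha_0s_0/h}} .
\]
All three functions vanish on $\partial\Omega_+$, so $-h\partial_nw=2\partial_nf+\cO(h)$ uniformly there. The theorem now follows from \eqref{eq.lambdacap}, \eqref{eq.flux} and Corollary~\ref{co.hyper}.\qed

\section{About the two corrections}\label{se.examples}

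The two examples below satisfy all the hypotheses of \cite{LN}, including the two conditions that we removed. In both, $\min_{\partial\Omega_+}f\ge\min_{\partial\Omega_-}f$. In both, $m_0^N(\Omega_-)=1$, so the decay condition on Neumann eigenfunctions is empty.

\subsection{The endpoint of the window: an example in dimension one}

Take $f(x)=x^2/8$, $\Omega_-=(-1,1)$ and $\Omega_+=(-2,2)$. Let $\nu(h)$ be the \emph{second} eigenvalue of $\Delta_{f,h}^{D,(0)}(\Omega_+)$.

On $\R$, the first two eigenvalues of $\Delta_{f,h}^{(0)}$ are $0$ and $h/2$, with eigenfunctions $e^{-f/h}$ and $xe^{-f/h}$. Multiply these by an even cut-off function supported in $\Omega_+$ and equal to $1$ on $[-\frac32,\frac32]$. Since $2f(\frac32)>\frac12$, formula \eqref{eq.ims} and the min-max principle give
\[
\frac h2\le\nu(h)\le\frac h2+\cO\big(e^{-1/(2h)}\big).
\]
On one-forms $q\,dx$, the Witten Laplacian acts as $\Delta_{f,h}^{(0)}+h/2$, and the Neumann condition is $q=0$. By Theorem~\ref{th.main}(ii) for the interval $(-1,1)$, the first eigenvalue of $\Delta_{f,h}^{N,(1)}(\Omega_-)$ is
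\[
\frac h2+e^{-(1/4+o(1))/h}>\nu(h).
\]
The operator $\Delta_{f,h}^{N,(0)}(\Omega_-)$ has a one-dimensional kernel, and $d_{f,h}$ maps its other eigenfunctions to eigenforms of $\Delta_{f,h}^{N,(1)}(\Omega_-)$ with the same eigenvalue. So Hypothesis~\ref{hyp.3} holds, with $m_0^N(\Omega_-)=1$ and $m_1^N(\Omega_-)=0$. Since $d_{f,h}^*$ vanishes on $F$, this space is the kernel of $\Delta_{f,h}^{D,(1)}(S)$, spanned by the restrictions of $e^{f/h}dx$ to the two components of $S$. So Hypothesis~\ref{hyp.4} holds too.

Nevertheless, $\Delta_{f,h}^{D,(0)}(\Omega_+)$ has two eigenvalues in $[0,\nu(h)]$, and the second is not exponentially small.

\subsection{The exponential rate: an example in dimension two}

Take $f(x,y)=x^2+y^2(1-x)^3$, a classical example of a function whose only critical point is a non-degenerate local minimum, here the origin, which is not a global one. Let $\mu(R)$ be the minimum of $f$ on the circle of radius $R$ centered at the origin. The function $\mu$ is continuous, $\mu(1)>0$, and $\mu(R)<0$ for large $R$. So there is an open interval of radii $R>1$ on which
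\[
0<\mu(R)<\mu(1).
\]
Let $\Omega_+$ be the disc of such a radius $R$, and let $\Omega_-$ be a small concentric disc. Hypotheses~\ref{hyp.1} and~\ref{hyp.2} hold.

Both radii can be chosen so that $f$ is a Morse function on the two circles. Indeed, on the circle of radius $R$ one has $f=P_R(x):=x^2+(R^2-x^2)(1-x)^3$. Here $P_R'(\pm R)\ne0$, $P_R'(1)\ne0$, and $P_R'(x)=3(1-x)^2(g(x)-R^2)$ for a non-constant rational function $g$ independent of $R$. It is therefore enough that $R^2$ avoid the finitely many critical values of $g$.

When $f$ and $f|_{\partial\Omega}$ are Morse functions and $\nabla f\ne0$ on $\partial\Omega$, the eigenvalues in $[0,h^{6/5}]$ of the Dirichlet and Neumann realizations on $\Omega$ are exponentially small, and their number is independent of $h$ (see \cite{HN,LeP}, as summarized in \cite[Section~7.1.1]{LN}). For the Neumann realization on functions, it is the number of local minima of $f$ on $\overline\Omega$. So Hypotheses~\ref{hyp.3} and~\ref{hyp.4} hold, with $\nu(h)=h^{6/5}$ and $m_0^N(\Omega_-)=1$.

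Every path from $\overline{\Omega_-}$ to $\partial\Omega_+$ crosses the unit circle. Hence $\kappa_*\ge\mu(1)>\mu(R)=\kappa_f$, and $\lim h\log\lambda<-2\kappa_f$.

\begin{remark}
The proof of \cite[Lemma~5.9]{LN} applies the Poincar\'e--Wirtinger inequality on $\{f<\min_{\partial\Omega_+}f+t\}$ for small $t>0$. In this example that set is not connected. For Morse functions, the role of the minimax height, and of the sign of $\partial_nf$ at the boundary minima, is explicit in the later work~\cite{DLLN}.
\end{remark}

\appendix
\section{Classical formulas and estimates}\label{se.app}

Besides the min-max principle and the basic theory of scalar elliptic equations (regularity, the maximum principle and the Poincar\'e--Wirtinger inequality, see \cite{GT}), the proofs of the theorems use only the following facts. Here $\Omega$ is a smooth relatively compact open subset of $M$.

For a function $\chi$, the operators $d\chi\wedge$ and $\bi_{\nabla\chi}$ are pointwise adjoint, and
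\begin{equation}\label{eq.wedge}
|d\chi\wedge\omega|^2+|\bi_{\nabla\chi}\omega|^2=|\nabla\chi|^2|\omega|^2 .
\end{equation}
One has $d_{f,h}(\chi\omega)=\chi d_{f,h}\omega+h\,d\chi\wedge\omega$ and $d_{f,h}^*(\chi\omega)=\chi d_{f,h}^*\omega-h\,\bi_{\nabla\chi}\omega$. Expanding the squares pointwise gives the localization formula
\begin{equation}\label{eq.ims}
Q(\chi\omega)=Q(\omega,\chi^2\omega)+h^2\big\||\nabla\chi|\,\omega\big\|_{L^2}^2 .
\end{equation}
Green's formula, for $W^{1,2}$ forms $\omega$ and $\omega'$ of degrees $p-1$ and $p$, reads
\begin{equation}\label{eq.green}
\langle d\omega,\omega'\rangle_{L^2(\Omega)}-\langle\omega,d^*\omega'\rangle_{L^2(\Omega)}=\int_{\partial\Omega}\langle\omega,\bi_n\omega'\rangle\,d\sigma .
\end{equation}
The Gaffney--Friedrichs inequality \cite[Chapter~2]{Sch} states that, for $\ell\in\N$ and $\omega$ smooth on $\overline\Omega$ with $\bt\omega=0$ on $\partial\Omega$,
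\begin{equation}\label{eq.gaffney}
\|\omega\|_{W^{\ell+1,2}}\le C_\ell\big(\|d\omega\|_{W^{\ell,2}}+\|d^*\omega\|_{W^{\ell,2}}+\|\omega\|_{L^2}\big).
\end{equation}
The Sobolev and interpolation inequalities \cite[Chapters~4 and~5]{AF}, which require no boundary condition, are
\begin{equation}\label{eq.sobolev}
\|\omega\|_{L^\infty}\le C\|\omega\|_{W^{d,2}},\qquad\|\omega\|^2_{W^{\ell,2}}\le C_\ell\,\|\omega\|_{L^2}\,\|\omega\|_{W^{2\ell,2}} .
\end{equation}
Neither $f$ nor $h$ enters \eqref{eq.gaffney} and \eqref{eq.sobolev}.

\end{document}
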